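\documentclass[10pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\Ima}{\operatorname{Im}}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of stability shifting for the Muskat problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of C\'ordoba, G\'omez-Serrano and Zlato\v{s} that a Muskat interface can pass from the unstable regime to the stable one and then become unstable again. The initial curve is given by an explicit analytic formula. Both transitions are governed by the sign of the same integral, which we find by dominated convergence.
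\end{abstract}

\section{Introduction}

Consider a planar porous medium filled with two incompressible fluids of equal viscosity, the upper one of density $\rho^+$ and the lower one of density $\rho^->\rho^+$. With viscosity, permeability and gravity set to $1$, the velocity $v$, pressure $p$ and density $\rho$ obey
\begin{equation*}
v=-\nabla p-(0,\rho),\qquad \nabla\cdot v=0,\qquad \partial_t\rho+v\cdot\nabla\rho=0 .
\end{equation*}
These equations form the Muskat problem \cite{Muskat}. The fluids are separated by a curve $z=(z_1,z_2)(\al,t)$, which we take to be flat at infinity: $z(\al,t)-(\al,0)\to0$ as $|\al|\to\infty$. We rescale time so that $\rho^--\rho^+=2\pi$. The system then reduces to the contour equation (see \cite[Section 2.1]{CCFGL})
\begin{equation}\label{muskat}
\partial_t z=V[z],\qquad V[z](\al)=\mathrm{P.V.}\int_\RR \frac{X}{X^2+Y^2}\,\big(z'(\al)-z'(\be)\big)\,d\be ,
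\end{equation}
where $X=z_1(\al)-z_1(\be)$, $Y=z_2(\al)-z_2(\be)$, and a prime denotes the derivative along the curve. The principal value is taken at infinity.

The Rayleigh-Taylor function of the interface is $(\rho^--\rho^+)\partial_\al z_1$. The curve is in the \emph{stable regime} if this function is positive everywhere, and in the \emph{unstable regime} otherwise. Thus graphs of smooth functions are stable, and curves with an overhang are unstable.

C\'ordoba and Gancedo \cite{CG} proved that the problem is locally well posed in Sobolev spaces in the stable regime, and ill posed when the heavier fluid lies on top. Graphs of slope less than $1$ give rise to global weak solutions \cite{CCGS}. Steep graphs, on the other hand, can turn over in finite time. This was discovered by Castro, C\'ordoba, Fefferman, Gancedo and L\'opez-Fern\'andez \cite{PNAS,CCFGL}, who also showed that analytic curves can be evolved in both time directions regardless of the regime. After turning, the interface may lose smoothness \cite{CCFG}.

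C\'ordoba, G\'omez-Serrano and Zlato\v{s} \cite{CGZ1} showed that the regime can change twice, in the order unstable $\to$ stable $\to$ unstable. Their construction places three piecewise polynomial blocks far apart, each with a vertical tangent. The self-interactions are split into seven integrals, which are examined one at a time, and the interactions between the blocks are estimated. The curve is then approximated by an analytic one with the same vertical tangents, and the proof ends with an energy estimate, taken from \cite{CCFGL}, for the difference of two solutions. In the sequel \cite{CGZ2} the same authors obtained the opposite order, as well as a quadruple shift, for periodic interfaces by a computer-assisted argument.

We reprove the theorem of \cite{CGZ1} with a single explicit analytic curve. There is no gluing, no approximation, no integral to evaluate and no energy estimate. The observation behind this is that two vertical tangents at the same height, traversed in opposite directions, respond in opposite ways to the same shear.

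Several ingredients come from earlier work. The plan of starting from vertical tangents that rotate in opposite senses, and then tilting them slightly, is that of \cite{CGZ1}. Formula \eqref{formula} below is due to \cite{PNAS,CCFGL}, and so is the device of stretching a piece of the curve vertically to suppress its contribution (see step 3 in Section 2 of the arXiv version of \cite{PNAS}). Lemma \ref{lemmaexistence} is the analytic existence theorem \cite[Theorem 5.1]{CCFGL} with a parameter added. The paper \cite{CGZ1} uses this existence theory without reproving it. We include a proof, so that the only result we quote about solving \eqref{muskat} is the abstract Cauchy-Kowalevski theorem.

Section \ref{SectionHeuristics} explains how the curve was chosen. Section \ref{SectionTheorem} contains the theorem and its complete proof, and Section \ref{SectionDiscussion} closes with two remarks.

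\section{Heuristics}\label{SectionHeuristics}

This section is only motivation and is not used in the proof.

Picture a deep finger of light fluid whose two walls are vertical at two points of height zero. Farther out, let the interface lie below height zero on the left and above it on the right. This imbalance drives heavy fluid to the left and light fluid, above it, to the right. The resulting shear leans both walls to the right. The left wall therefore develops an overhang, while the right wall becomes less steep. Backward in time the walls exchange roles. If both walls start slightly short of vertical, the interface is a graph at time $0$, but it had an overhang shortly before and will have another shortly after.

The flow induced by the finger and its immediate surroundings could spoil this picture. We make its effect negligible by stretching that part of the curve vertically. The factor $e^{n(4-\al^2)}$ does this without destroying analyticity, since as $n\to\infty$ it tends to infinity for $|\al|<2$ and to zero for $|\al|>2$.

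\section{Statement and proof of the main result}\label{SectionTheorem}

For $0<s\le\frac12$ let $S_s=\{\al\in\CC:|\Ima\al|<s\}$, and let $B_s$ be the Banach space of holomorphic maps $u:S_s\to\CC^2$ with
\[
\|u\|_s=\sup_{\al\in S_s}(1+|\al|)\,|u(\al)|<\infty .
\]
Cauchy's estimate gives
\begin{equation}\label{cauchy}
\|u'\|_{s'}\le \frac{2}{s-s'}\|u\|_s\qquad (0<s'<s).
\end{equation}
We call a planar curve $z$ \emph{$s$-admissible} if $z-(\al,0)$ extends to an element of $B_s$ and the arc-chord condition $\inf_{\al\ne\be\in\RR}|z(\al)-z(\be)|/|\al-\be|>0$ holds. By \eqref{cauchy}, every derivative of $z-(\al,0)$ is then $O(1/|\al|)$ in any narrower strip. In particular, $z-(\al,0)$ is analytic in such a strip and $H^4$ on its boundary, which is the regularity class of \cite{CCFGL,CGZ1}.

We need two lemmas. The first one contains the construction.

\begin{lemma}\label{lemmacurve}
For $n\ge1$ let
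\[
\bar z_1(\al)=\al+\frac{8\al}{1+3\al^2},\qquad \bar z_2(\al)=(\al^2-1)\,h_n(\al),\qquad h_n(\al)=e^{n(4-\al^2)}+\al e^{-\al^2}.
\]
The curve $\bar z$ is $\frac12$-admissible, and
\begin{equation}\label{z1prime}
\bar z_1'(\al)=\frac{9(\al^2-1)^2}{(1+3\al^2)^2}.
\end{equation}
If $n$ is large enough, the horizontal velocity satisfies $V_1[\bar z]'(-1)<0<V_1[\bar z]'(1)$.
\end{lemma}

\begin{proof}
Differentiation gives \eqref{z1prime}, and clearly $\bar z-(\al,0)\in B_{1/2}$. Since $|\al|e^{-\al^2}\le\frac12$, we have $h_n\ge\frac12$ on $[-2,2]$, and so
\begin{equation}\label{orientation}
\bar z_2'(-1)<0<\bar z_2'(1).
\end{equation}
Thus $\bar z_1$ is strictly increasing and $\bar z'$ never vanishes. The difference quotient of $\bar z$ is therefore a continuous nonvanishing function on $\RR^2$. It tends to $(1,0)$ at infinity, so the arc-chord condition holds.

The integrand defining $V_1[\bar z]$ is smooth, including on the diagonal. Both it and its $\al$-derivative have the form $a(\al)/\be+O(\be^{-2})$ as $|\be|\to\infty$, locally uniformly in $\al$, so we may differentiate under the principal value. At $\al_0=\pm1$ we have $\bar z_1'=\bar z_1''=\bar z_2=0$. The only term that survives there is the one in which the derivative falls on $Y$:
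\begin{equation}\label{formula}
V_1[\bar z]'(\al_0)=2\bar z_2'(\al_0)\int_\RR G_n(\be)\,d\be,\qquad G_n(\be)=\frac{XY\,\bar z_1'(\be)}{(X^2+Y^2)^2},
\end{equation}
where now $X=\bar z_1(\al_0)-\bar z_1(\be)$ and $Y=-\bar z_2(\be)$. By \eqref{orientation}, it suffices to show that $\int G_n>0$ for large $n$, for either choice of $\al_0$. We use the bound
\[
|G_n(\be)|\le \frac{\bar z_1'(\be)}{2(X^2+Y^2)} .
\]

For $|\be|<2$, dropping $X^2$ and using \eqref{z1prime} gives $|G_n|\le 9/(2h_n^2)$. This is at most $18$, and it tends to $0$ as $n\to\infty$.

For $|\be|>2$, dropping $Y^2$ gives $|G_n|\le \bar z_1'/(2X^2)$, which is integrable there and independent of $n$. As $n\to\infty$, $Y$ tends to $-\be(\be^2-1)e^{-\be^2}$. Both this limit and $X$ have the sign of $-\be$, so $G_n(\be)$ has a positive limit.

By dominated convergence, $\int G_n$ tends to a positive number.
\end{proof}

The second lemma is local existence for analytic data. We deduce it from the following autonomous case of the theorem of Nirenberg and Nishida \cite{Nirenberg,Nishida}.

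\medskip
\noindent\textbf{Abstract Cauchy-Kowalevski theorem.} \emph{Let $(E_s)_{a\le s\le b}$ be Banach spaces with $E_s\subset E_{s'}$ and $\|\cdot\|_{s'}\le\|\cdot\|_s$ for $s'<s$. Suppose that, whenever $a\le s'<s\le b$, the map $F$ sends $\{w\in E_s:\|w\|_s<R\}$ into $E_{s'}$ and satisfies on this ball
\begin{equation}\label{CK}
\|F(w)\|_{s'}\le\frac{C}{s-s'},\qquad \|F(w)-F(\tilde w)\|_{s'}\le\frac{C}{s-s'}\|w-\tilde w\|_s ,
\end{equation}
with $R$ and $C$ independent of $s,s'$. Then for each $\sigma\in(a,b)$ there are $T>0$ and a solution $w\in C^1((-T,T);E_\sigma)$ of $\partial_t w=F(w)$, $w(0)=0$, with $\|w(t)\|_\sigma<R$.}

\begin{lemma}\label{lemmaexistence}
Let $\bar z$ be $\frac12$-admissible and let $\phi\in B_{1/2}$ be real on $\RR$. There are $\sigma,T,\delta_0>0$ such that for each $\delta\in[0,\delta_0]$, equation \eqref{muskat} has a $\sigma$-admissible solution $z^\delta$ on $(-T,T)$ with $z^\delta(\cdot,0)=\bar z+\delta\phi$. Moreover, $z^\delta(\cdot,t)-\bar z$ and $\partial_tz^\delta(\cdot,t)$ are continuous functions of $(t,\delta)$ with values in $B_\sigma$.
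\end{lemma}

\begin{proof}
We first bound the kernel. For a curve $z$ let $q=(z(\al)-z(\be))/(\al-\be)$, so that
\[
K:=\frac{X}{X^2+Y^2}=\frac1{\al-\be}\cdot\frac{q_1}{q_1^2+q_2^2}.
\]
For $z=\bar z$, the function $q$ is bounded and Lipschitz on $S_{1/4}\times S_{1/4}$. By the arc-chord condition we can thus fix $r\le\frac1{16}$ so that $|q_1^2+q_2^2|$ is bounded away from zero on $S_{4r}\times S_{4r}$. From now on $3r\le s'<s\le4r$, $\al\in S_s$ and $|\Ima\be|\le r$, and constants depend only on $\bar z$ and $r$.

Every $w\in B_s$ satisfies $|w(\al)-w(\be)|\le C\|w\|_s|\al-\be|$. This is obvious if $|\al-\be|\ge r$, and otherwise both points lie in $S_{2r}$ and \eqref{cauchy} applies. Hence there is $R>0$ such that every $z=\bar z+w$ with $\|w\|_s<3R$ has
\begin{equation}\label{arcchord}
|q|\le C,\qquad |q_1^2+q_2^2|\ge 1/C .
\end{equation}
Write such a curve as $z=(\al,0)+u$. Since $u$ is bounded, $|q-(1,0)|\le C/|\al-\be|$, and therefore
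\[
K=\frac1{\al-\be}+L,\qquad |L|\le \frac{C}{|\al-\be|^{2}} .
\]

Next we bound the velocity. The integrand $K\,(u'(\al)-u'(\be))$ of \eqref{muskat} is holomorphic in $(\al,\be)$, and equals $-u'(\al)/\be+O(\be^{-2})$ for large $\be$, locally uniformly in $\al$ and $w$. So $V[z](\al)$ is holomorphic in $\al\in S_s$, and also in $w$ along complex lines. For $\pm\Ima\al\ge0$, we move the integration to the line $\Gamma=\{\Ima\be=\mp r\}$, on which $|\al-\be|\ge r$. Using $\mathrm{P.V.}\int_\Gamma d\be/(\al-\be)=\mp i\pi$ and integrating by parts once, we get
\[
V[z](\al)=\mp i\pi u'(\al)+\int_\Gamma\frac{u(\be)}{(\al-\be)^2}\,d\be+\int_\Gamma L\,\big(u'(\al)-u'(\be)\big)\,d\be .
\]
On $\Gamma$ we have $|u|+|u'|\le C/(1+|\be|)$, so
\[
|V[z](\al)|\le C|u'(\al)|+C\int_\Gamma\frac{|d\be|}{(1+|\be|)|\al-\be|^2}\le C|u'(\al)|+\frac{C}{1+|\al|}.
\]
The last step follows from $\frac{1+|\al|}{1+|\be|}\le1+\frac{|\al-\be|}{1+|\be|}$ and the Cauchy-Schwarz inequality. By \eqref{cauchy}, the map $w\mapsto V[\bar z+w]$ satisfies the first bound in \eqref{CK} for $\|w\|_s<3R$. It satisfies the second for $\|w\|_s,\|\tilde w\|_s<2R$, by Cauchy's estimate for $\zeta\mapsto V[\bar z+w+\zeta(\tilde w-w)](\al)$ on the complex neighborhood of $[0,1]$ of radius $R/\|\tilde w-w\|_s$.

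Finally, choose $\delta_0$ with $\delta_0\|\phi\|_{4r}<R$. For $3r\le s\le4r$, let $E_s$ be the space of continuous maps from $[0,\delta_0]$ to the elements of $B_s$ that are real on $\RR$, with the supremum norm. Then $F(w)(\delta)=V[\bar z+\delta\phi+w(\delta)]$ satisfies the hypotheses of the abstract theorem. If $w$ is the resulting solution with $\sigma=7r/2$, we set $z^\delta(\cdot,t)=\bar z+\delta\phi+w(t)(\delta)$. These curves satisfy the arc-chord condition by \eqref{arcchord}.
\end{proof}

The theorem now follows from a monotonicity argument.

\begin{theorem}[C\'ordoba, G\'omez-Serrano and Zlato\v{s} \cite{CGZ1}]\label{theoremshifting}
There are times $-T<t_1<0<t_0<T$, a number $\varepsilon>0$ and a solution $z$ of \eqref{muskat} on $(-T,T)$ with the following properties.
\begin{enumerate}
\item For every $t\in(-T,T)$, including $t=0$, the function $z(\al,t)-(\al,0)$ extends analytically to a strip around $\RR$ and is $H^4$ on the boundary of this strip.
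\item For $t\in(t_1,t_0)$ the curve is a graph and is in the stable regime.
\item At $t=t_1$ and at $t=t_0$ the curve has a vertical tangent.
\item For $t\in(t_1-\varepsilon,t_1)\cup(t_0,t_0+\varepsilon)$ the curve is not a graph and is in the unstable regime.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\bar z$ from Lemma \ref{lemmacurve}, with $n$ large and fixed, and apply Lemma \ref{lemmaexistence} with $\phi=(\al-\bar z_1,0)$. Each solution $z^\delta$ is admissible, so it has property 1. Let $g^\delta=\partial_\al z_1^\delta$. Then
\begin{equation}\label{initial}
g^\delta(\al,0)=\delta+(1-\delta)\bar z_1'(\al),\qquad \partial_tg^0(\al,0)=V_1[\bar z]'(\al).
\end{equation}
By \eqref{cauchy}, both $g^\delta(\cdot,t)$ and $\partial_tg^\delta(\cdot,t)$ depend continuously on $(t,\delta)$ in the supremum norm on $\RR$.

By Lemma \ref{lemmacurve}, there are $c>0$ and compact intervals $I_\pm$ centered at $\pm1$ such that $\pm V_1[\bar z]'\ge 2c$ on $I_\pm$. By \eqref{z1prime}, $\bar z_1'$ is bounded below by a positive constant outside $I_+\cup I_-$. Continuity therefore gives $\tau\in(0,T)$ such that, for $|t|\le\tau$ and all small $\delta\ge0$,
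\[
\partial_tg^\delta\ge c\ \text{ on } I_+,\qquad \partial_tg^\delta\le -c\ \text{ on } I_-,\qquad g^\delta>0\ \text{ outside } I_+\cup I_- .
\]
Fix such a $\delta$ with $0<\delta<\min\{1,c\tau\}$, and let $z=z^\delta$ and $m_\pm(t)=\min_{I_\pm}g^\delta(\cdot,t)$. These functions are continuous, and $m_\pm(0)=\delta$ by \eqref{initial}. On $[-\tau,\tau]$, $m_+$ increases and $m_-$ decreases, each at a rate of at least $c$. So $m_+$ has a unique zero $t_1\in(-\tau,0)$, and $m_-$ has a unique zero $t_0\in(0,\tau)$.

For $t\in(t_1,t_0)$ we have $\partial_\al z_1>0$ on $\RR$, which gives property 2. At $t_1$ and $t_0$, the function $\partial_\al z_1$ has a zero, while $\partial_\al z\neq0$ by the arc-chord condition. This gives property 3. For $t\in[-\tau,t_1)\cup(t_0,\tau]$, the function $\partial_\al z_1$ takes both signs, so $z_1(\cdot,t)$ is not injective. Since $z(\cdot,t)$ is injective, two distinct points of the curve lie on one vertical line. This gives property 4, with $\varepsilon=\min\{\tau+t_1,\tau-t_0\}$.
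\end{proof}

\section{Further discussion}\label{SectionDiscussion}

\begin{rem}
In the proof above, $\tau$ and $c$ do not depend on $\delta$, and $t_0,|t_1|\le\delta/c$. The stable phase can thus be made arbitrarily short while the two unstable phases keep a fixed length. The initial slope tends to infinity as $\delta\to0$, so the argument gives no information on the smallest slope that permits turning, a question raised in \cite{CGZ1}.
\end{rem}

\begin{rem}
In our example each wall of the finger moves monotonically, and the two overhangs occur in different places. This is why one time derivative suffices. The shift stable $\to$ unstable $\to$ stable of \cite{CGZ2} requires an overhang that forms and then recedes. Our argument does not produce one, and it does not replace the computer-assisted proof given there.
\end{rem}

\end{document}
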